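\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
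\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_\kappa}

\begin{document}

\title[Large solutions of quasilinear Maxwell equations]{Large global solutions of quasilinear Maxwell equations in good conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasilinear Maxwell system with a conductivity of size $\kappa$ in a bounded smooth domain of $\RR^3$ with perfectly conducting boundary. The dielectric law may be nonlinear and anisotropic, with arbitrary growth. The magnetic law is either linear or isotropic with linear growth. We prove that compatible initial fields of arbitrarily large amplitude generate global $\cH^3$-solutions if $\kappa$ is large and the fields vary slowly on the length scale $1/\kappa$. Gradients up to a small multiple of $\kappa$ are allowed, whereas gradients of order $\kappa$ can cause blow-up. The solutions decay exponentially at a rate of the optimal order $1/\kappa$. As $\kappa\to\infty$, they converge to the solution of the nonlinear eddy current model, uniformly in space and in time away from the initial instant. The proof combines a large-scale H\"older estimate for bounded solutions of the hyperbolic system with uniformly local energy bounds of third order.
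\end{abstract}

\maketitle

\section{Introduction}

This paper shows that conduction prevents singularities in the quasilinear Maxwell system for initial fields of any amplitude, as long as their gradients are small compared to the conductivity. Let $\Omega\subset\RR^3$ be a bounded, simply connected domain with smooth boundary $\Gamma$ and outer unit normal $\nu$. For the material laws $D=\cD(x,E)$ and $B=\cB(x,H)$ and the current $\kappa\sigma(x)E$, the fields $U=(E,H)$ obey
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t\cD(x,E)&=\curl H-\kappa\sigma(x)E, && t\ge0,\ x\in\Omega,\\
\partial_t\cB(x,H)&=-\curl E,\qquad \Div\cB(x,H)=0, && t\ge0,\ x\in\Omega,\\
\nu\times E&=0,\qquad \nu\cdot\cB(x,H)=0, && t\ge0,\ x\in\Gamma,\\
U(0)&=U_0=(E_0,H_0), && x\in\Omega.
\end{aligned}
\end{equation}
The parameter $\kappa\ge1$ measures the strength of the conductor. The electric field relaxes within a time of order $1/\kappa$, during which waves travel a distance of order $1/\kappa$. In a metal this distance is tiny compared to the size of the body.

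Local well-posedness of \eqref{eq:maxwell} in $\cH^3$ is due to Spitz \cite{Sp}. For linear material laws all solutions decay exponentially, see \cite{El,Ph}. Lasiecka, Pokojovy and Schnaubelt \cite{LPS} proved global existence and exponential decay in the quasilinear case for data that are small in $\cH^3$, and analogous results for boundary damping were obtained in \cite{NS,PS}. In these theorems the material laws stay close to their linearizations at zero. Some restriction on the data is unavoidable, since solutions can blow up, see \cite{DNS} and, for damped systems in one dimension, \cite{Sl}. This leaves the question of what has to be small. In particular, one would like to cover ferromagnetic conductors, which are used far outside their linear range.

Our main Theorem~\ref{thm:main} says that the amplitude need not be small. For data in any bounded set of a uniformly local $\cH^3$-space adapted to the length $1/\kappa$, it suffices that $\kappa$ is large and
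\[
\|\nabla U_0\|_{L^\infty}\le\delta\kappa .
\]
By Proposition~\ref{prop:blowup}, the small number $\delta$ cannot be replaced by a large one. As a special case, every divergence-compatible pair of smooth, compactly supported fields has a global solution in all sufficiently good conductors. Theorem~\ref{thm:eddy} then justifies the nonlinear eddy current model, which neglects $\partial_tD$, for large data and for all times. Compared with \cite{LPS}, we require smooth coefficients and a magnetic law that is linear or isotropic. In anisotropic media we also need a condition on the boundary values of $E_0$. Without the assumption of linearity or isotropy we only treat small amplitudes, see Remark~\ref{rem:general}. Our constants come from compactness arguments and are not explicit.

The quasi-stationary limit of quasilinear Maxwell equations was investigated by Milani \cite{Mi84,Mi85}, and the case of a nonlinear Ohm law by Yin \cite{Yi}. The idea that strong damping permits large data appears in Milani's work \cite{Mi88,Mi95} on scalar wave equations. The closest results we know for systems are those of Peng \cite{Pe} and of Peng, Shou and Xu \cite{PSX}. They concern the damped isothermal Euler and Euler--Poisson equations on the full space, with a relaxation time that is small in terms of a Sobolev norm of the data. There the limit problem is a scalar equation with a maximum principle. Here it is a quasilinear system, the boundary is characteristic, and the data need not be bounded in any $\cH^s$ with $s>0$ as $\kappa\to\infty$. We are not aware of an earlier global regularity theorem for \eqref{eq:maxwell} with large data.

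Since the data may oscillate on all scales between $1/(\delta\kappa)$ and $1$, we do not compare the solution with one fixed solution of the limit problem. We instead prove in Proposition~\ref{prop:large} that \emph{every bounded solution} of \eqref{eq:maxwell} satisfies a parabolic H\"older estimate on the scales above $1/\kappa$. This estimate uses no bounds on derivatives. Its proof transfers the compactness method of Avellaneda and Lin \cite{AL} from homogenization to a relaxation problem, and combines it with the blow-up technique of partial regularity theory \cite{GM}. Strong convergence comes from compensated compactness, as in \cite{MM}. For the limit system we adapt Uhlenbeck's subsolution \cite{Uh}, the reflection of differential forms in \cite{Ha}, and Caffarelli's use of the weak Harnack inequality \cite{Ca}. The scales below $1/\kappa$ are controlled by Proposition~\ref{prop:top}, a weighted large-amplitude version of the higher-order estimates in \cite{LPS}, whose treatment of normal derivatives we follow. Interpolating between the two propositions, one sees that the gradient remains small compared to $\kappa$.

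The paper is organized as follows. Section~\ref{sec:setting} contains the assumptions and the results. Energy inequalities are derived in Section~\ref{sec:energy}. In Section~\ref{sec:proof} we state the two key propositions and deduce our theorems from them. Section~\ref{sec:aux} collects facts on the eddy current system. The two propositions are proved in Sections~\ref{sec:large} and \ref{sec:top}.

\section{Problem setting and main results}\label{sec:setting}

We write $\cH^k$ for the $L^2$-Sobolev spaces, $\ball(x,r)$ for open balls, $\nabla$ for the spatial gradient, and $\partial=(\partial_t,\nabla)$. The space $\cH_0(\curl)$ consists of the fields $u\in L^2$ with $\curl u\in L^2$ and $\nu\times u=0$ on the boundary. Let $\cD,\cB\in C^\infty(\ol\Omega\times\RR^3,\RR^3)$ and $\sigma\in C^\infty(\ol\Omega,\RR^{3\times3})$. We assume that $\cD(x,0)=\cB(x,0)=0$, that the matrices $\ep=\partial_\xi\cD(x,\xi)$, $\mu=\partial_\xi\cB(x,\xi)$ and $\sigma$ are symmetric, and that
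\begin{equation}\label{ass:coeff}
\ep,\ \mu,\ \sigma\ge\eta I,\qquad \mu\le\eta^{-1}I,\qquad |\nabla_x\cB(x,\xi)|\le\eta^{-1}|\xi|
\end{equation}
on $\ol\Omega\times\RR^3$ for some $\eta>0$. Moreover, the magnetic law shall have one of the forms
\begin{equation}\label{ass:structure}
\text{(L)}\quad \cB(x,\xi)=\mu(x)\xi,\qquad\qquad
\text{(I)}\quad \cB(x,\xi)=m\big(x,\sigma(x)\xi\cdot\xi\big)\,\sigma(x)\xi,
\end{equation}
where $m\in C^\infty(\ol\Omega\times[0,\infty))$ is scalar. For scalar $\sigma$, condition (I) says that $\cB$ is isotropic.

\begin{exa}
One can take $\cD(x,\xi)=\ep_0(x)\xi+\nabla_\xi q(x,\xi)$ with a positive definite matrix $\ep_0$ and a convex quartic form $q(x,\cdot)$. This includes the Kerr law $\ep_0(x)\xi+a(x)|\xi|^2\xi$ with $a\ge0$. In case (L) the three laws may have unrelated anisotropies. Case (I) contains, for scalar $\sigma$, the saturating ferromagnetic law $\cB(x,\xi)=\xi+a(x)(1+|\xi|^2)^{-1/2}\xi$ with any smooth $a\ge0$.
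\end{exa}

We call $U_0\in\cH^3(\Omega)^6$ \emph{compatible} if
\begin{equation}\label{ass:comp}
\Div\cB(\cdot,H_0)=0\ \text{ in }\Omega,\qquad \nu\cdot\cB(\cdot,H_0)=0\ \text{ and }\ \nu\times\partial_t^jE(0)=0\ \text{ on }\Gamma\quad(j=0,1,2),
\end{equation}
where the time derivatives are computed from \eqref{eq:maxwell}. The boundary conditions hold for all $\kappa$ if $U_0$ vanishes near $\Gamma$. By Theorem~5.3 of \cite{Sp}, see also Section~2 of \cite{LPS}, compatible data have a unique maximal solution
\begin{equation}\label{eq:class}
U\in\bigcap_{j=0}^3C^j\big([0,T_{\max}),\cH^{3-j}(\Omega)\big)^6
\end{equation}
of \eqref{eq:maxwell}, and $\|U(t)\|_{W^{1,\infty}}$ is unbounded if $T_{\max}<\infty$. We measure the fields in the norm
\[
\tn{u}=\sup_{x\in\Omega}\ \sum_{j=0}^3\kappa^{3/2-j}\,\|\nabla^ju\|_{L^2(\Omega\cap\ball(x,1/\kappa))}.
\]
Up to constants independent of $\kappa$, it dominates $\|u\|_{L^\infty}+\kappa^{-1}\|\nabla u\|_{L^\infty}+\kappa^{-3}\|u\|_{\cH^3}$, and it is dominated both by $\|u\|_{\cH^3}$ and by $\sum_{j\le3}\kappa^{-j}\|\nabla^ju\|_{L^\infty}$. Finally, we set
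\[
\Gamma_0=\{x\in\Gamma\,|\,\cD(x,s\nu(x))\in\RR\,\sigma(x)\nu(x)\text{ for all }s\in\RR\}.
\]
At these points the line $\RR\nu(x)$ is invariant under the ordinary differential equation $\partial_t\cD(x,E)=-\sigma(x)E$. If $\cD$ is isotropic and $\sigma$ is scalar, then $\Gamma_0=\Gamma$, and the last condition in \eqref{ass:data} below is void.

\begin{thm}\label{thm:main}
Let $\Omega\subset\RR^3$ be a bounded, simply connected, smooth domain, and assume \eqref{ass:coeff} and \eqref{ass:structure}. For every $M\ge1$ there are constants $\delta,\omega,C>0$ and $\kappa_0\ge1$ with the following property. If $\kappa\ge\kappa_0$ and the compatible data $U_0$ satisfy
\begin{equation}\label{ass:data}
\tn{U_0}\le M,\qquad \|\nabla U_0\|_{L^\infty(\Omega)}\le\delta\kappa,\qquad |E_0|\le\delta\ \text{ on }\Gamma\setminus\Gamma_0,
\end{equation}
then the solution of \eqref{eq:maxwell} exists for all $t\ge0$ and fulfills
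\[
\tn{U(t)}\le C\e^{-\omega t/\kappa}\qquad\text{for all }t\ge0.
\]
\end{thm}

Simple connectedness is only used for the decay. Without it, the theorem holds with $\omega=0$. Since $\|U_0\|_{\cH^3}$ controls $\tn{U_0}$ and $\|\nabla U_0\|_{L^\infty}$, we obtain the following consequence.

\begin{cor}
For every $M\ge1$ there is a number $\kappa_1$ such that, for $\kappa\ge\kappa_1$, all compatible data with $\|U_0\|_{\cH^3(\Omega)}\le M$ and $E_0=0$ on $\Gamma\setminus\Gamma_0$ have a global solution which decays exponentially in $\cH^3(\Omega)$.
\end{cor}

The order of the decay rate is optimal. Indeed, for $D=E$, $B=H$ and $\sigma=I$, a cavity mode of frequency $k\le\kappa/2$ yields a solution proportional to $\e^{\lambda t}$ with $\lambda^2+\kappa\lambda+k^2=0$ and $\lambda\ge-2k^2/\kappa$. The order of the gradient bound is optimal as well.

\begin{prop}\label{prop:blowup}
Let $\cD(x,\xi)=(1+|\xi|^2)\xi$, $\cB(x,\xi)=\xi$ and $\sigma=I$. There is a constant $M$ such that for all large $\kappa$ one can find compatible data $U_0\in C_c^\infty(\Omega)^6$ with $\tn{U_0}\le M$, $\|\nabla U_0\|_{L^\infty}\le M\kappa$ and $T_{\max}\le1/\kappa$.
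\end{prop}

In the slow time $s=t/\kappa$, the formal limit of \eqref{eq:maxwell} is the eddy current system
\begin{equation}\label{eq:eddy}
\partial_s\cB(x,h)=-\curl e,\qquad \curl h=\sigma e,\qquad \nu\times e=0\ \text{ on }\Gamma,\qquad \cB(\cdot,h(0))=b_0.
\end{equation}
By a weak solution we mean a pair $h,e\in L^2_{\mathrm{loc}}([0,\infty),L^2(\Omega))$ with $\curl h=\sigma e$ such that $A(s)=-\int_0^se$ belongs to $\cH_0(\curl)$ and $\cB(\cdot,h(s))=b_0+\curl A(s)$ for a.e.\ $s$.

\begin{thm}\label{thm:eddy}
Let $U_n=(E_n,H_n)$ be solutions as in Theorem~\ref{thm:main} with a fixed $M$ and $\kappa_n\to\infty$. Assume that $\cB(\cdot,H_n(0))\rightharpoonup b_0$ in $L^2(\Omega)$. Then \eqref{eq:eddy} has a unique weak solution $(h,e)$, the fields $\kappa_nE_n(\kappa_n\,\cdot)$ tend to $e$ weakly in $L^2(\RR_+\times\Omega)$, and
\[
\sup_{s\ge s_0}\big(\|H_n(\kappa_ns)-h(s)\|_{L^\infty(\Omega)}+\|E_n(\kappa_ns)\|_{L^\infty(\Omega)}\big)\longrightarrow0\qquad\text{for each }s_0>0.
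\]
\end{thm}

\subsection*{Rescaling}
From now on we replace $U$ by $U(t/\kappa,x/\kappa)$ and keep the notation. On $\Omega_\kappa=\kappa\Omega$ we then have
\begin{equation}\label{eq:scaled}
\partial_tD=\curl H-\sigma E,\qquad \partial_tB=-\curl E,\qquad \Div B=0,
\end{equation}
with $\nu\times E=0$ and $\nu\cdot B=0$ on the boundary. All coefficients are evaluated at $x/\kappa$. We put
\[
\|u\|_{k,p}=\sup_{x\in\Omega_\kappa}\|u\|_{W^{k,p}(\Omega_\kappa\cap\ball(x,1))},\qquad
\osc u=\sup_{|x-x'|\le1}|u(x)-u(x')|.
\]
The norm $\tn{\cdot}$ turns into a norm equivalent to $\|\cdot\|_{3,2}$, and \eqref{ass:data} gives $|\nabla U_0|\le\delta$. Constants $c$ only depend on $\Omega$ and the material laws. Further dependencies are shown by subscripts, as in $c_K$. No constant depends on $\kappa$ or $t$. The Sobolev and Gagliardo--Nirenberg inequalities on patches of unit size yield $\|u\|_{L^\infty}\le c\|u\|_{1,4}$ and
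\begin{equation}\label{est:interp}
\|u\|_{2,4}\le c\,\|u\|_{L^\infty}^{1/12}\|u\|_{3,2}^{11/12},\qquad
\|\nabla u\|_{1,4}\le c\,(\osc u)^{1/12}\|u\|_{3,2}^{11/12}.
\end{equation}
For numbers $K\ge M$ and $\delta_1\in(0,1]$ to be fixed later, we will work on time intervals starting at $0$ on which
\begin{equation}\label{est:barrier}
\|U(t)\|_{L^\infty}\le K\qquad\text{and}\qquad\|\nabla U(t)\|_{1,4}\le\delta_1.
\end{equation}
On such an interval \eqref{eq:scaled} implies the Lipschitz bound $|\partial U|\le c_K$.

\subsection*{Charts}
We cover $\ol\Omega$ by the images of finitely many orientation-preserving diffeomorphisms $\ph$. Each is defined near the closure of a ball $\cO$, with $\ph(y)\in\Omega$ if and only if $y_3>0$. For interior charts we take $\ol\cO\subset\{y_3>0\}$. Boundary charts have the form $\ph(y)=\ph_0(y_1,y_2)-y_3(\sigma\nu)(\ph_0(y_1,y_2))$ for a parametrization $\ph_0$ of $\Gamma$. We fix $r_*\in(0,1]$ so small that the images of the sets $\cO_*=\{y\in\cO\,|\,y_3\ge0,\ \dist(y,\partial\cO)>2r_*\}$ still cover $\ol\Omega$.

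On $\Omega_\kappa$ we use the charts $y\mapsto\kappa\ph(y/\kappa)$. With $G=\ph'(y/\kappa)$, we transform $E$ and $H$ by $G^\top$, transform $D$ and $B$ by $(\det G)G^{-1}$, and replace $\sigma$ by $(\det G)G^{-1}\sigma G^{-\top}$. This preserves \eqref{eq:scaled}, the form \eqref{ass:structure} of the magnetic law, and the assumptions \eqref{ass:coeff} with a new $\eta$. We do not change notation in a chart. There we have
\begin{equation}\label{eq:flat}
E_1=E_2=B_3=0\qquad\text{and}\qquad\sigma_{13}=\sigma_{23}=0\qquad\text{on }\{y_3=0\},
\end{equation}
the latter because $\partial_3\ph$ is parallel to $\sigma\nu$. Passing to or from a chart changes supremum norms by a factor $c$, and oscillations on unit balls by a factor $c$ and an additive error $c\|U\|_{L^\infty}/\kappa$.

A point $y$ is \emph{admissible} if $y/\kappa\in\cO_*$. For such $y$ and $t>0$ we define $\ball^+(y,r)=\ball(y,r)\cap\RR^3_+$ and
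\[
R=R(t)=\min\{\sqrt t,\,r_*\kappa\},\qquad Q_r=(t-r^2,t)\times\ball^+(y,r)\quad(0<r\le R).
\]
The mean of $H$ and the \emph{excess} at $(t,y)$ are
\[
H_{(r)}=\fint_{Q_r}H,\qquad \Phi(r)=\Big(\fint_{Q_r}|E|^2+|H-H_{(r)}|^2\Big)^{1/2}.
\]
We also note two elementary inequalities for functions with $W^{1,\infty}$-norm at most $c_K$:
\begin{equation}\label{est:lip}
\|u\|_{L^\infty(\ball^+(y,1))}\le c_K\|u\|_{L^2(\ball^+(y,1))}^{2/5},\qquad
\|u\|_{L^\infty(Q_1)}\le c_K\|u\|_{L^2(Q_1)}^{1/3}.
\end{equation}

\section{Energy inequalities and the initial layer}\label{sec:energy}

For a constant vector $\xi$, we introduce the energy densities
\[
P=\int_0^1s\,\ep(\cdot,sE)E\cdot E\dd s,\qquad
W_\xi=P+\int_0^1s\,\mu\big(\cdot,\xi+s(H-\xi)\big)(H-\xi)\cdot(H-\xi)\dd s.
\]
Since $\ep$ and $\mu$ are symmetric, $\partial_tP=E\cdot\partial_tD$ and $\partial_t(W_\xi-P)=(H-\xi)\cdot\partial_tB$. Hence
\begin{equation}\label{eq:energy}
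\partial_tW_\xi+\Div\big(E\times(H-\xi)\big)+\sigma E\cdot E=0,
\end{equation}
both on $\Omega_\kappa$ and in each chart. The flux is tangential at the boundary for every $\xi$. We always have $W_\xi\ge\frac\eta2|U-(0,\xi)|^2$, and $W_\xi\le c_K|U-(0,\xi)|^2$ if $|U|\le K$.

\begin{lem}\label{lem:cacc}
Let $|U|\le K$ on $Q_r$, $\xi\in\RR^3$ and $r'=7r/8$. Then
\[
\sup_{t-r'^2<\tau<t}\int_{\ball^+(y,r')}|U(\tau)-(0,\xi)|^2+\int_{Q_{r'}}|E|^2\le\frac{c_K}{r^2}\int_{Q_r}|U-(0,\xi)|^2.
\]
\end{lem}

\begin{proof}
Multiply \eqref{eq:energy} by $\zeta^2$ for a parabolic cut-off with $|\nabla\zeta|^2+|\partial_t\zeta|\le cr^{-2}$, and integrate. The flux term is at most $\frac\eta2\zeta^2|E|^2+c|\nabla\zeta|^2|H-\xi|^2$, and the first summand is absorbed by the dissipation.
\end{proof}

It is important that the next bound does not involve $K$.

\begin{lem}\label{lem:mean}
If $\|U_0\|_{L^\infty}\le cM$, then $\fint_{Q_R}|U|^2\le c_M\|U_0\|_{L^\infty}^2$ for all $t\in(0,T_{\max})$ and all admissible $y$.
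\end{lem}

\begin{proof}
If $R=r_*\kappa$, we use that $\int_{\Omega_\kappa}W_0$ does not increase and is initially at most $c_M\kappa^3\|U_0\|_{L^\infty}^2$. If $R=\sqrt t$, let $x_0$ be the image of $y$ and $\rho=\e^{-|x-x_0|/R}$. Identity \eqref{eq:energy} gives
\[
\partial_t\int_{\Omega_\kappa}\rho W_0\le\int_{\Omega_\kappa}\rho\big(R^{-1}|E||H|-\eta|E|^2\big)\le\frac c{R^2}\int_{\Omega_\kappa}\rho W_0.
\]
So $\int\rho W_0\le c_MR^3\|U_0\|_{L^\infty}^2$ on $[0,R^2]$. It remains to note that $\rho\ge1/c$ on the image of $\ball^+(y,R)$.
\end{proof}

Decay in $L^2$ follows by means of a vector potential, as in \cite{El,LPS,Ph}.

\begin{lem}\label{lem:decay}
If $|U|\le K$ on $[0,t]\times\Omega_\kappa$, then $\|U(t)\|_{L^2(\Omega_\kappa)}\le c_K\e^{-\omega_0t/\kappa^2}\|U_0\|_{L^2(\Omega_\kappa)}$ with $\omega_0=\omega_0(K)>0$.
\end{lem}

\begin{proof}
Let $\Pi$ be the $L^2$-projection onto the orthogonal complement of the kernel of $\curl$ in $\cH_0(\curl)$. Because $\Omega$ is simply connected, $\curl$ maps $\Pi\cH_0(\curl)$ isomorphically onto the divergence-free $L^2$-fields with zero normal trace, see Chapter~2 of \cite{Ce}. Thus $B=\curl A$ with $A\in\Pi\cH_0(\curl)$. Scaling gives $\|A\|_{L^2}\le c\kappa\|H\|_{L^2}$, and Faraday's law gives $\partial_tA=-\Pi E$. Therefore
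\[
\partial_t\int D\cdot A=\int\big(H\cdot B-\sigma E\cdot A-D\cdot\Pi E\big)\ge\frac\eta2\|H\|_{L^2}^2-c_K\kappa^2\|E\|_{L^2}^2.
\]
For small $\theta=\theta(K)>0$, the functional $\int(W_0-\theta\kappa^{-2}D\cdot A)$ is comparable to $\|U\|_{L^2}^2$, and its derivative is at most $-\kappa^{-2}\|U\|_{L^2}^2/c_K$.
\end{proof}

On bounded time intervals the solution follows the relaxation equation for $E$.

\begin{lem}\label{lem:layer}
Let \eqref{est:barrier} hold on $[0,t]$.
\begin{itemize}
\item[a)] We have $\|E(t)\|_{L^\infty}\le c_K(\e^{-t/c_K}+\delta_1)$. If \eqref{ass:data} holds, then also $\|E(t)\|_{L^\infty}\le c_M$.
\item[b)] Let \eqref{ass:data} hold with $\delta\le1$, and let $t\le T$ and $\kappa\ge c_T$. Then
\[
\osc U(t)\le c_{K,T}(\delta+\kappa^{-1})^{2/5},\qquad \|H(t)\|_{L^\infty}\le cM+c_{K,T}(\delta+\kappa^{-1})^{2/5}.
\]
\end{itemize}
\end{lem}

\begin{proof}
a) At each point we have $\partial_tP=E\cdot\curl H-\sigma E\cdot E\le c\delta_1|E|-\eta|E|^2$. The first claim follows from $\frac\eta2|E|^2\le P\le c_K|E|^2$. Moreover, $P$ decreases whenever $|E|>c/\eta$. So $P\le c_M$, which gives the second claim.

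b) We work in a chart, take an admissible $y$, and set $L=1+T/\eta$. If $y_3>L$, let $\bar y=y$ and $\bar L=L$. Otherwise let $\bar y=(y_1,y_2,0)$ and $\bar L=2L$. For $\kappa\ge3L/r_*$ the set $\ball^+(\bar y,\bar L)$ lies in the chart. Let $\bar E$ solve
\[
\ep(\bar y/\kappa,\bar E)\bar E'=-\sigma(\bar y/\kappa)\bar E.
\]
We take $\bar E(0)=0$ if $\bar y$ corresponds to a point of $\Gamma\setminus\Gamma_0$, and $\bar E(0)=E_0(\bar y)$ in all other cases. Then $|\bar E|+|\bar E'|\le c_K$. If $\bar y_3=0$, the vector $\bar E$ stays normal to the boundary by the definition of $\Gamma_0$. On $\ball^+(\bar y,\bar L)$, the fields $u=E-\bar E$ and $v=H-H_0(\bar y)$ thus satisfy the electric boundary condition and
\[
\ep\,\partial_tu=\curl v+f,\qquad\mu\,\partial_tv=-\curl u,\qquad|f|\le c_K(|u|+L/\kappa),
\]
where $\ep$ and $\mu$ are evaluated along $U$ and have time derivatives bounded by $c_K$. Initially, $|(u,v)|\le c_KL(\delta+\kappa^{-1})$. We apply the energy estimate on the shrinking sets $\ball^+(\bar y,\bar L-\tau/\eta)$, $0\le\tau\le t$, which contain $\ball^+(y,1)$. The lateral terms have the right sign since $\ep,\mu\ge\eta I$. Gronwall's inequality yields $\|(u,v)(t)\|_{L^2(\ball^+(y,1))}\le c_{K,T}(\delta+\kappa^{-1})$, and \eqref{est:lip} implies the assertion.
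\end{proof}

\section{The barrier argument and proof of the main results}\label{sec:proof}

The proof of Theorem~\ref{thm:main} rests on the next two propositions, which are shown in Sections~\ref{sec:large} and \ref{sec:top}. The first one concerns lengths larger than $1$ and only assumes boundedness.

\begin{prop}\label{prop:large}
There is a constant $c_0$, depending only on $\Omega$ and the material laws, with the following property. For each $K$ there are $\alpha\in(0,1)$, $R_0\ge1$ and $c_K$ such that every solution with $|U|\le K$ on $[0,t]\times\Omega_\kappa$ satisfies, at all admissible points,
\begin{align}
\Phi(r)+|H_{(r)}-H_{(1)}|&\le c_K(r/R)^\alpha&&\text{for }1\le r\le R,\label{est:holder}\\
|H_{(1)}|&\le c_0\Big(\fint_{Q_R}|H|^2\Big)^{1/2}+2&&\text{if }R\ge R_0.\label{est:sup}
\end{align}
\end{prop}

The second one controls lengths smaller than $1$.

\begin{prop}\label{prop:top}
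For each $K$ there is a number $\delta_1\in(0,1]$ such that, if $\kappa\ge1/\delta_1$ and \eqref{est:barrier} holds on $[0,t]$, then
\[
\|U(t)\|_{3,2}\le c_K\Big(\e^{-t/c_K}\|U_0\|_{3,2}+\max_{0\le\tau\le t}\e^{-(t-\tau)/c_K}\|U(\tau)\|_{2,4}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1) Choice of $K$ and $\delta_1$.} By Lemma~\ref{lem:mean}, the right-hand side of \eqref{est:sup} is bounded by a constant depending on $M$ but not on $K$. Let $M_1$ exceed this constant, the constants $c_M$ and $cM$ in Lemma~\ref{lem:layer}, and the bound for $\|U_0\|_{L^\infty}$. We fix $K=K(M)\ge M$ so large that the bounds $|E|\le M_1+1$ and $|H|\le M_1+1$, valid either on $\Omega_\kappa$ or at all admissible points of all charts, imply $\|U\|_{L^\infty}\le K/2$. We take $\delta_1$ from Proposition~\ref{prop:top} and let $\kappa\ge1/\delta_1$. As long as \eqref{est:barrier} holds, we have $\|U\|_{2,4}\le c_K$ and hence
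\begin{equation}\label{est:Lambda}
\|U(t)\|_{3,2}\le\Lambda
\end{equation}
for some $\Lambda=\Lambda(M)$ that also bounds $\|U_0\|_{3,2}$. By \eqref{est:interp} there is a number $\vartheta=\vartheta(M)>0$ such that \eqref{est:Lambda} and $\osc U(t)\le\vartheta$ imply $\|\nabla U(t)\|_{1,4}\le\delta_1/2$. For small $\delta$ this applies at $t=0$. So
\[
T_*=\sup\{T'<T_{\max}\,|\,\eqref{est:barrier}\text{ holds on }[0,T']\}
\]
is positive.

\emph{2) Global existence.} Let $t<T_*$ and $R\ge1$. Estimates \eqref{est:lip} and \eqref{est:holder} yield
\begin{equation}\label{est:point}
\|U-(0,H_{(1)})\|_{L^\infty(Q_1)}\le c_K\Phi(1)^{1/3}\le c_KR^{-\alpha/3}.
\end{equation}
If $t\ge T$ and $\kappa\ge\sqrt T/r_*$, then $R\ge\sqrt T$. In view of \eqref{est:point} and \eqref{est:sup}, we can thus fix $T=T(M)\ge R_0^2$ such that
\[
\osc U(t)\le\vartheta\qquad\text{and}\qquad|H(t)|\le M_1+1\ \text{ at all admissible points}
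\]
for $T\le t<T_*$. Next we decrease $\delta$ and increase $\kappa_0$, so that Lemma~\ref{lem:layer}\,b) gives $\osc U(t)\le\vartheta$ and $\|H(t)\|_{L^\infty}\le M_1+1$ for all $t<T_*$ with $t\le T$. The electric field is bounded by $M_1$ due to Lemma~\ref{lem:layer}\,a). Step~1) now shows that \eqref{est:barrier} holds on $[0,T_*)$ with $K/2$ and $\delta_1/2$ in place of $K$ and $\delta_1$. Continuity forces $T_*=T_{\max}$, and the blow-up criterion gives $T_{\max}=\infty$.

\emph{3) Decay.} Let $t\ge\kappa^2$, so that $R=r_*\kappa$, and put $\lambda=\e^{-\omega_0t/\kappa^2}$. Lemma~\ref{lem:decay} implies
\[
\Big(\fint_{Q_r}|U|^2\Big)^{1/2}\le c_K(R/r)^{3/2}\lambda\qquad\text{for }1\le r\le R.
\]
If $R\lambda^{1/3}<1$, we take $r=1$ and obtain $\|U\|_{L^2(Q_1)}\le c_K\lambda^{1/2}$. Otherwise we take $r=R\lambda^{1/3}$ and use \eqref{est:holder} to infer
\[
\|U\|_{L^2(Q_1)}\le c\big(\Phi(1)+|H_{(1)}-H_{(r)}|+|H_{(r)}|\big)\le c_K(\lambda^{\alpha/3}+\lambda^{1/2}).
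\]
In both cases \eqref{est:lip} yields $\|U(t)\|_{L^\infty}\le c_K\lambda^{\alpha/9}$, and this bound is trivial for $t\le\kappa^2$. By \eqref{est:interp} and \eqref{est:Lambda} we get $\|U(t)\|_{2,4}\le c_K\lambda^{\alpha/108}$. Proposition~\ref{prop:top} then gives $\|U(t)\|_{3,2}\le C\e^{-\omega t/\kappa^2}$, which is the assertion in the scaled variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eddy}]
Two weak solutions satisfy $\sigma\partial_s(A-\tilde A)=-\curl(h-\tilde h)$, and therefore
\[
\frac12\,\partial_s\int_\Omega\sigma(A-\tilde A)\cdot(A-\tilde A)=-\int_\Omega(h-\tilde h)\cdot\big(\cB(\cdot,h)-\cB(\cdot,\tilde h)\big)\le0.
\]
This proves uniqueness. In the original variables, set $h_n(s)=H_n(\kappa_ns)$ and $e_n(s)=\kappa_nE_n(\kappa_ns)$. The fields $h_n$ are uniformly bounded, and $e_n$ is bounded in $L^2(\RR_+\times\Omega)$ by \eqref{eq:energy}.

Times $s\ge s_0$ correspond to scaled times with $R\ge\min\{\sqrt{s_0},r_*\}\kappa_n$. There \eqref{est:point} shows that $E_n\to0$ uniformly. Together with \eqref{est:holder}, it also shows that $H_n$ differs from its mean over $Q_r$ by at most $c_K((r/R)^\alpha+R^{-\alpha/3})$ at the vertex $(t,y)$. Two cylinders of radius $r$ whose vertices have parabolic distance at most $r/2$ share a fixed portion of their volume, so that their means differ by at most $c_K(r/R)^\alpha$. It follows that
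\[
|h_n(s,x)-h_n(s',x')|\le c_{K,s_0}\big(|s-s'|^{\alpha/2}+|x-x'|^\alpha+\kappa_n^{-\alpha/3}\big)\qquad(s,s'\ge s_0).
\]
Moreover, $|h_n(s)|\le c_M\e^{-\omega s}$. By the Arzel\`a--Ascoli argument, a subsequence of $h_n$ converges uniformly on $[s_0,\infty)\times\Omega$ for each $s_0>0$, and we may assume that $e_n$ converges weakly. We can now pass to the limit in
\[
\kappa_n^{-1}\partial_s\cD(\cdot,E_n(\kappa_ns))=\curl h_n-\sigma e_n,\qquad \cB(\cdot,h_n(s))=\cB(\cdot,h_n(0))-\curl\int_0^se_n.
\]
The limit is a weak solution because $\cH_0(\curl)$ is weakly closed in $\cH(\curl)$. By uniqueness, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
We use the method of Lax \cite{La}, cf.\ \cite{Sl}. Plane waves $E=(0,u,0)$, $H=(0,0,v)$ depending on $(t,x_1)$ solve \eqref{eq:scaled} if
\[
\partial_t(u+u^3)+\partial_1v+u=0,\qquad\partial_tv+\partial_1u=0.
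\]
Take the maximal smooth periodic solution with $u(0)=u_0=1+\frac14\sin(2\pi kx_1)$ and $v(0)=0$, where $k\in\NN$. Let $a(u)=(1+3u^2)^{-1/2}$, $g'=1/a$ and $r_\pm=g(u)\pm v$. Then $(\partial_t\pm a\partial_1)r_\pm=-au$. Since $|au|\le1\le g'$, we have $\frac12\le u\le\frac32$ for $t\le\frac14$.

Write a dot for $\partial_t+a\partial_1$ and a prime for $\mathrm d/\mathrm du$, and put $p=\partial_1r_+$. The equations give
\[
\dot p=-\big(a'p+(au)'\big)\partial_1u,\qquad\partial_1u=\frac a2(p+u)+\frac{\dot u}{2a}.
\]
Let $z=a^{1/2}p+f(u)$ with $f'=\frac12a^{-1/2}(au)'$. The terms containing $\dot u$ cancel, and we obtain
\[
\dot z=-\tfrac12a^{3/2}\big(a'p+(au)'\big)(p+u)\ge z^2/c-c
\]
because $a'<0$ on $[\frac12,\frac32]$. The constant does not depend on $k$, while $z(0,0)\to\infty$ as $k\to\infty$. We fix $k$ so large that the $C^1$-norm of $(u,v)$ blows up before time $\frac14$.

For large $\kappa$ we may assume that $\ball(0,4)\subset\Omega_\kappa$. Let $H_0=0$ and $E_0=(0,\chi u_0,0)$, where $\chi\in C_c^\infty(\ball(0,4))$ equals $1$ on $\ball(0,3)$. These data do not depend on $\kappa$. By the energy estimate on cones, the solution coincides with the plane wave on $\{|x|<3-t\}$ as long as both exist. Its lifespan is thus at most $\frac14$. Undoing the scaling completes the proof.
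\end{proof}

\section{Auxiliary results}\label{sec:aux}

In this section $\Sigma$ is $\RR^3$ or $\RR^3_+$, the variables are $(s,z)$, and $p\in\ol\Sigma$. We write $\Sigma_r=\Sigma\cap\ball(p,r)$ and $Z_r=(-r^2,0)\times\Sigma_r$. No constant depends on $p$.

\subsection{Curl--div estimates}
We use the following local estimate, see \cite{We} and also Proposition~5.1 of \cite{LPS}. Let $k\in\NN_0$ and $0<r<r'\le1$, and let $a\in C^{k+1}(\ol{\Sigma_{r'}})$ be symmetric and uniformly positive definite. Suppose that $u$, $\curl u$ and $\Div(au)$ belong to $\cH^k(\Sigma_{r'})$, and that either $u_1=u_2=0$ or $(au)_3=0$ on $\partial\Sigma\cap\ball(p,r')$. Then $u\in\cH^{k+1}(\Sigma_r)$ and
\begin{equation}\label{est:divcurl}
\|u\|_{\cH^{k+1}(\Sigma_r)}\le C\big(\|u\|_{\cH^k(\Sigma_{r'})}+\|\curl u\|_{\cH^k(\Sigma_{r'})}+\|\Div(au)\|_{\cH^k(\Sigma_{r'})}\big),
\end{equation}
where $C$ depends on $k$, $r$, $r'$, the lower bound of $a$, and its $W^{k+1,\infty}$-norm.

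\subsection{Reflection and compactness}
We consider the system
\begin{equation}\label{eq:local}
\partial_sb=-\curl e,\qquad\Div b=0,\qquad\partial_sd=\curl h-\sigma e,\qquad b=F(z,h)
\end{equation}
on $Z_r$, with $e_1=e_2=b_3=0$ on $\partial\Sigma$. For fields in $L^2(Z_r)$ it is understood weakly. The third equation holds in the sense of distributions in $Z_r$. The first two are tested with functions in $C_c^\infty((-r^2,0)\times\ball(p,r))$, which encodes the boundary conditions. If $d=0$, we call $(h,e)$ an \emph{eddy current solution}.

Let $\Sigma=\RR^3_+$ and $S=\operatorname{diag}(1,1,-1)$. For $z_3<0$ we define
\[
(h,b)(z)=(Sh,Sb)(Sz),\quad(e,d)(z)=-(Se,Sd)(Sz),\quad\sigma(z)=S\sigma(Sz)S,\quad F(z,\xi)=SF(Sz,S\xi).
\]
The only components that are differentiated in $z_3$ in \eqref{eq:local} are $h_1,h_2$, which are even, and $e_1,e_2,b_3$, which vanish on $\partial\Sigma$. Hence the extended fields solve \eqref{eq:local} on $(-r^2,0)\times\ball(p,r)$.

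\begin{lem}\label{lem:compact}
Let $(h_n,e_n,b_n,d_n)$ solve \eqref{eq:local} on $Z_r$ with smooth coefficients $F_n$ and $\sigma_n$ that converge to $F$ and $\sigma$, uniformly for $z\in\Sigma_r$ and bounded $\xi$. Let $\partial_\xi F_n$ be symmetric with $\eta I\le\partial_\xi F_n\le\eta^{-1}I$. Assume that $h_n$ is bounded in $L^\infty((-r^2,0),L^2(\Sigma_r))$, that $e_n$ is bounded in $L^2(Z_r)$, and that $d_n\to0$ in $L^2(Z_r)$. Then a subsequence of $(h_n,e_n)$ converges weakly to an eddy current solution $(h,e)$ for $F$ and $\sigma$, and $h_n\to h$ in $L^2(Z_{r'})$ for all $r'<r$.
\end{lem}

\begin{proof}
We reflect if necessary and pass to weak limits $h$, $e$ and $b$. In four dimensions, consider the Faraday $2$-form with components $(b_n,e_n)$ and the Maxwell $2$-form with components $(d_n,-h_n)$. The first is closed. The exterior derivative of the second has the components $\Div d_n$ and $-\sigma_ne_n$, and so it is precompact in $\cH^{-1}_{\mathrm{loc}}$. If two sequences of forms converge weakly in $L^2$ and their exterior derivatives are precompact in $\cH^{-1}_{\mathrm{loc}}$, then their wedge products converge in distributions to the wedge product of the limits \cite{RRT}. Thus $b_n\cdot h_n-e_n\cdot d_n\to b\cdot h$ in distributions. Since $e_n\cdot d_n\to0$ in $L^1$ and $F_n(\cdot,h)\to F(\cdot,h)$ in $L^2$, we get
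\[
\eta\int\zeta|h_n-h|^2\le\int\zeta\,\big(b_n-F_n(\cdot,h)\big)\cdot(h_n-h)\longrightarrow0
\]
for all test functions $\zeta\ge0$. The bound in $L^\infty L^2$ extends the convergence up to $s=0$. In particular $b=F(\cdot,h)$, and the linear equations pass to the limit.
\end{proof}

\subsection{Estimates for the eddy current system}
Let $F$ and $\sigma$ be smooth on $\ol{\Sigma_1}$ and satisfy the assumptions on $\cB$ and $\sigma$ up to and including \eqref{ass:coeff}. In the next two lemmas, $C$ only depends on $\eta$ and on bounds for $\sigma$ and finitely many of its derivatives, and in the linear case also on such bounds for $\mu$.

\begin{lem}\label{lem:linear}
If $F(z,\xi)=\mu(z)\xi$, then every eddy current solution on $Z_1$ satisfies $\|h\|_{W^{1,\infty}(Z_{1/2})}\le C\|h\|_{L^2(Z_1)}$.
\end{lem}

\begin{proof}
After a one-sided mollification in $s$, we may assume that $(h,e)$ is smooth in $s$ with values in $L^2$. Then $\curl h(s)$ and $\curl e(s)$ belong to $L^2$. Let $\zeta$ be a parabolic cut-off. Multiplying $\mu\partial_sh=-\curl e$ by $\zeta^2h$ and by $\zeta^2\partial_sh$, and using $\curl h=\sigma e$, we find
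\begin{align*}
\frac12\partial_s\int\zeta^2\mu h\cdot h+\int\zeta^2\sigma e\cdot e&\le C_\zeta\int\zeta\big(|h|^2+|e||h|\big),\\
\frac12\partial_s\int\zeta^2\sigma e\cdot e+\int\zeta^2\mu\,\partial_sh\cdot\partial_sh&\le C_\zeta\int\zeta\big(|e|^2+|e||\partial_sh|\big).
\end{align*}
The time derivatives of $(h,e)$ solve the same system. Iterating on shrinking cylinders, we bound $\|\partial_s^j(h,e)(s)\|_{L^2(\Sigma_{3/4})}$ by $C\|h\|_{L^2(Z_1)}$ for $j\le4$ and $-\frac14\le s<0$. We have $\Div(\mu h)=0$ and $\Div(\sigma e)=\Div\curl h=0$. Hence \eqref{est:divcurl}, applied with $k=0,1,2$ to the time derivatives of $h$ and $e$, bounds $h(s)$ and $\partial_sh(s)$ in $\cH^3(\Sigma_{1/2})$. Sobolev's embedding finishes the proof.
\end{proof}

\begin{lem}\label{lem:iso}
Let $F(z,\xi)=m(z,\sigma\xi\cdot\xi)\sigma\xi$, and let $\sigma_{13}=\sigma_{23}=0$ on $\partial\Sigma$.
\begin{itemize}
\item[a)] Every eddy current solution on $Z_1$ with bounded $h$ satisfies $\|h\|_{L^\infty(Z_{1/2})}\le C\|h\|_{L^2(Z_1)}$.
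\item[b)] Let $F$ and $\sigma$ be independent of $z$. Let $(h,e)$ be an eddy current solution on every $Z_r$, with $h$ bounded on $(-\infty,0)\times\Sigma$. Then $\inf_{r>0}\fint_{Z_r}|h-\fint_{Z_r}h|^2=0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{1) Reductions.} By the condition on $\sigma$, the reflected coefficients have the same form and are Lipschitz in $z$. They are independent of $z$ in case b). We may thus assume that $\Sigma=\RR^3$. Put $\ell=1$ in case a) and $\ell=0$ in case b).

For fixed $s$, we can locally write $h=u+\nabla\phi$ with $\|u\|_{\cH^1}\le C\|e\|_{L^2}$. Difference quotients in the uniformly elliptic scalar equation $\Div F(z,u+\nabla\phi)=0$ show that $\nabla h\in L^2_{\mathrm{loc}}$ in space-time. We introduce
\[
V=\sigma^{-1}b=mh,\qquad w=\tfrac12\sigma V\cdot V=\tfrac12m^2q,\qquad\text{where }q=\sigma h\cdot h.
\]
The eigenvalues $m$ and $m+2q\,\partial_qm$ of $\sigma^{-1}\partial_\xi F$ lie in $[1/C,C]$. So $q\mapsto w$ is a diffeomorphism of $[0,\infty)$, and $h=a(z,w)V$ with $a=1/m$. The derivative of $h$ with respect to $V$ is $aI+a_wV\otimes b$. From \eqref{ass:coeff} we deduce
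\begin{equation}\label{est:a}
1/C\le a,\ a+2wa_w\le C,\qquad|\nabla_za|\le C\ell.
\end{equation}

\emph{2) A subsolution.} We follow the computation in \cite{Uh}. Let $\zeta\ge0$ be a test function. Locally, $b$ belongs to $L^2\cH^1$ and $\partial_sb$ to $L^2\cH^{-1}$. We can therefore test $\partial_sb=-\curl(\sigma^{-1}\curl h)$ with $\psi=\zeta V$. With $g=1/\det\sigma$ and the summation convention, this gives
\begin{equation}\label{eq:test}
\int w\,\partial_s\zeta=\int\sigma^{-1}\curl h\cdot\curl\psi=\int g\,(\sigma_{ik}\sigma_{jl}-\sigma_{il}\sigma_{jk})\,\partial_ih_j\,\partial_k\psi_l.
\end{equation}
We have $\sigma\partial_ih=(a\sigma+a_wb\otimes b)\partial_iV+O(\ell|V|)$ and $\partial_iw=b\cdot\partial_iV+O(\ell w)$. The matrix $a\sigma+a_wb\otimes b$ is uniformly positive definite by \eqref{est:a}. Hence
\begin{align*}
\sigma_{ik}\sigma_{jl}\,\partial_ih_j\,\partial_k\psi_l&=\zeta\,\sigma_{ik}\,\sigma\partial_ih\cdot\partial_kV+\sigma_{ik}\,(b\cdot\partial_ih)\,\partial_k\zeta\\
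&\ge\zeta\big(|\nabla V|^2/C-C\ell|V||\nabla V|\big)+\big((a+2wa_w)\sigma\nabla w+O(\ell w)\big)\cdot\nabla\zeta.
\end{align*}
In the other part of \eqref{eq:test} we exchange $\partial_i$ and $\partial_k$ by two integrations by parts, after approximating $h$ in $L^2\cH^1$. Up to an error $O(\ell\int|\nabla h||\psi|)$, we can thereby replace $\sigma_{il}\sigma_{jk}\partial_ih_j\partial_k\psi_l$ by the product of
\[
\sigma_{jk}\partial_kh_j=a_w\,b\cdot\nabla w+O(\ell|V|)\qquad\text{and}\qquad\sigma_{il}\partial_i\psi_l=b\cdot\nabla\zeta+O(\ell\zeta|V|).
\]
These two formulas follow from $\sigma h=ab$, $\sigma\psi=\zeta b$ and $\Div b=0$. Using $w|a_w|\le C$ and Young's inequality, we arrive at
\begin{equation}\label{est:sub}
\int\big(-w\,\partial_s\zeta+(\cA\nabla w+wf)\cdot\nabla\zeta\big)+\frac1C\int\zeta|\nabla V|^2\le C\ell\int\zeta w.
\end{equation}
Here $f$ does not depend on $\zeta$, $|f|\le C\ell$, and
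\[
\cA=g\big((a+2wa_w)\sigma-a_w\,b\otimes b\big).
\]
The eigenvalues of $\sigma^{-1}\cA$ are $ga$ and $g(a+2wa_w)$. So $\cA$ is bounded and uniformly positive definite, with constants that do not involve $\|h\|_{L^\infty}$. Moser's local bound for nonnegative subsolutions, see Chapter~VI of \cite{Li}, yields $\|w\|_{L^\infty(Z_{1/2})}\le C\|w\|_{L^1(Z_1)}$. This is assertion a).

\emph{3) Proof of b).} We may take $p=0$, and constants may now depend on $\|h\|_{L^\infty}$. The argument is modeled on \cite{Ca}. The fields $h^r=h(r^2s,rz)$ and $e^r=re(r^2s,rz)$ solve the same system. We mark the associated quantities by $r$. By \eqref{est:sub}, the function $v^r=\|w\|_{L^\infty}-w^r$ is a nonnegative supersolution for $\partial_s-\Div\cA^r\nabla$. For each compact set $\mathcal K\subset(-\infty,0)\times\RR^3$, the weak Harnack inequality (Chapter~VI of \cite{Li}) provides $\theta>0$ and $C_{\mathcal K}$ such that
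\[
\int_{\mathcal K}v^r\le C_{\mathcal K}\essinf_{Z_\theta}v^r=C_{\mathcal K}\essinf_{Z_{\theta r}}v^1\longrightarrow0\qquad\text{as }r\to\infty.
\]
The matrix $\cA^r$ is a smooth function of $V^r$, so that $|\nabla\cA^r|\le C|\nabla V^r|$. Inserting $\zeta^2$ in \eqref{est:sub} and integrating by parts, we obtain
\[
\frac1C\int\zeta^2|\nabla V^r|^2\le-\int v^r\big(\partial_s\zeta^2+\Div(\cA^r\nabla\zeta^2)\big)\le C_\zeta\int_{\operatorname{supp}\zeta}v^r\big(1+\zeta|\nabla V^r|\big).
\]
Since $v^r$ is bounded, Young's inequality shows that $\nabla V^r\to0$ in $L^2_{\mathrm{loc}}((-\infty,0)\times\RR^3)$. Then $e^r=\sigma^{-1}\curl h^r$ tends to $0$ in this space as well, and $\partial_sV^r\to0$ locally in $L^2\cH^{-1}$. By the Aubin--Lions lemma, $V^r$ converges in $L^2_{\mathrm{loc}}$ to a constant along a sequence $r\to\infty$. The same is true for $h^r$, and by boundedness the convergence holds in $L^2(Z_1)$.
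\end{proof}

\section{A regularity result on large scales}\label{sec:large}

We now carry the estimates of the previous section over to the hyperbolic system. The linear estimate shows that a small excess decays from one scale to the next. The structure \eqref{ass:structure} guarantees that the excess is small at some scale comparable to $R$.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We fix a chart and set
\[
\Psi(r)=\Phi(r)+(r/\kappa)^{1/2}.
\]
Steps 1), 2) and 4) are proofs by contradiction, and they use the following construction. Let $U_n$ be solutions bounded by $K$, with parameters $\kappa_n$, times $t_n$, admissible points $y_n$, and radii $r_n\le R_n=R(t_n)$ such that $r_n\to\infty$. We pass to subsequences without mention. If $y_{n,3}/r_n\to\infty$, let $\Sigma=\RR^3$ and $p_n=p=0$. Otherwise let $\Sigma=\RR^3_+$ and $p_n=(0,0,y_{n,3}/r_n)\to p$. For numbers $\lambda_n>0$ and vectors $\xi_n,\beta_n$, we define functions of $(s,z)$ by
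\[
h_n=\frac{H_n-\xi_n}{\lambda_n},\qquad e_n=\frac{r_nE_n}{\lambda_n},\qquad b_n=\frac{B_n-\beta_n}{\lambda_n},\qquad d_n=\frac{D_n}{r_n\lambda_n},
\]
where the right-hand sides are evaluated at $(t_n+r_n^2s,\,y_n+r_n(z-p_n))$. These fields solve \eqref{eq:local} with
\[
\sigma_n(z)=\sigma(x_n(z)),\qquad F_n(z,\xi)=\frac{\cB(x_n(z),\xi_n+\lambda_n\xi)-\beta_n}{\lambda_n},\qquad x_n(z)=\frac{y_n+r_n(z-p_n)}{\kappa_n}.
\]
The boundary conditions hold if $\beta_{n,3}=0$. Suppose that $\fint_{Q_{r_n}}|U_n-(0,\xi_n)|^2\le c_K\lambda_n^2$. Then Lemma~\ref{lem:cacc} bounds $h_n$ in $L^\infty L^2$ and $e_n$ in $L^2$ on $Z_{3/4}$. Moreover, $|d_n|\le c_Kr_n^{-2}|e_n|$ and $E_n/\lambda_n=e_n/r_n$, so both tend to $0$ in $L^2(Z_{3/4})$. Lemma~\ref{lem:compact} thus applies as soon as the coefficients converge.

\smallskip
\emph{1) Improvement of the excess. There are $\theta\in(0,\frac1{16}]$, $\epsilon_0\in(0,1)$ and $L\ge1$, depending on $K$, such that $L\le r\le R$ and $\Psi(r)\le\epsilon_0$ imply $\Psi(\theta r)\le\frac12\Psi(r)$.}

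The number $\theta$ is chosen below. If the claim fails for it, there is a sequence with $r_n\to\infty$, $\lambda_n:=\Psi_n(r_n)\to0$ and $\Psi_n(\theta r_n)>\lambda_n/2$. Since $\theta^{1/2}\le\frac14$, we have
\begin{equation}\label{est:contra}
\Phi_n(\theta r_n)\ge\lambda_n/4.
\end{equation}
Let $\xi_n$ be the mean of $H_n$ over $Q_{r_n}$, and let $\beta_n'=\cB(y_n/\kappa_n,\xi_n)$. Because $r_n/\kappa_n\le\lambda_n^2$, the mean of $|B_n-\beta_n'|$ over $Q_{r_n}$ is at most $c\lambda_n$ for large $n$.

If $\ball(p,3/4)$ does not meet $\partial\Sigma$, we take $\beta_n=\beta_n'$. Otherwise there is a function $\zeta\in C_c^\infty(\ball(p,7/8))$ with $|\nabla\zeta|\le c$ and $\int_{\partial\Sigma}\zeta=1$. The conditions $\Div B_n=0$ and $B_{n,3}|_{\partial\Sigma}=0$ give $\int_\Sigma B_n\cdot\nabla\zeta\dd z=0$ at every time. Hence $\beta_{n,3}'=\int_\Sigma(B_n-\beta_n')\cdot\nabla\zeta\dd z$, and averaging in time yields $|\beta_{n,3}'|\le c\lambda_n$. In this case we take $\beta_n=(\beta_{n,1}',\beta_{n,2}',0)$.

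In both cases $\sigma_n$ converges to a constant matrix. Using $r_n/\kappa_n\le\lambda_n^2$ again, we see that
\[
F_n(z,\xi)\longrightarrow\mu_*(\xi+\xi_*),\qquad\text{where }\ \mu_*=\lim_{n\to\infty}\mu(y_n/\kappa_n,\xi_n)\ \text{ and }\ |\xi_*|\le c.
\]
Let $(h,e)$ be the limit given by Lemma~\ref{lem:compact}. Then $(h+\xi_*,e)$ is an eddy current solution on $Z_{3/4}$ for the linear law $\mu_*$, and $\|h+\xi_*\|_{L^2(Z_{3/4})}\le c$. By Lemma~\ref{lem:linear} and scaling, $h$ has Lipschitz constant at most $c$ on $Z_{3/8}$. It follows that
\[
\lim_{n\to\infty}\frac{\Phi_n(\theta r_n)}{\lambda_n}=\Big(\fint_{Z_\theta}\Big|h-\fint_{Z_\theta}h\Big|^2\Big)^{1/2}\le c\,\theta.
\]
The constant depends neither on $\theta$ nor on the sequence. If $c\,\theta<\frac14$, this contradicts \eqref{est:contra}.

\smallskip
\emph{2) A scale with small excess. There is a number $N=N(K)\ge L$ such that, if $R\ge N^2$, then $\Psi(r_0)\le\epsilon_0$ for some $r_0\in[R/N,R]$.}

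Otherwise there is a sequence with $R_n\ge n^2$ and $\Psi_n>\epsilon_0$ on $[R_n/n,R_n]$. We take $r_n=R_n/\sqrt n$, $\lambda_n=1$ and $\xi_n=\beta_n=0$. Since $r_n/\kappa_n\to0$, the coefficients converge to those frozen at the point $\lim y_n/\kappa_n$. This is a boundary point if $\Sigma=\RR^3_+$, and so \eqref{eq:flat} is valid for the limit of $\sigma_n$. As $R_n/r_n\to\infty$, Lemmas~\ref{lem:cacc} and \ref{lem:compact} apply on every cylinder $Z_r$. A diagonal sequence converges to an eddy current solution on $(-\infty,0)\times\Sigma$ with bounded $h$ and
\[
\Big(\fint_{Z_r}\Big|h-\fint_{Z_r}h\Big|^2\Big)^{1/2}=\lim_{n\to\infty}\Psi_n(rr_n)\ge\epsilon_0\qquad\text{for all }r>0.
\]
In case (I) this contradicts Lemma~\ref{lem:iso}\,b). In case (L) it contradicts Lemma~\ref{lem:linear} as $r\to0$.

\smallskip
\emph{3) Proof of \eqref{est:holder}.} Define $\alpha$ by $\theta^\alpha=\frac12$. Since $\Phi\le c_K$, the bound for $\Phi(r)$ is trivial if $R<N^2$ or $r\ge R/N$. In the remaining case we start at the radius $r_0\ge L$ from step~2) and iterate step~1). This gives $\Psi(\theta^jr_0)\le2^{-j}$ for all $j\in\NN_0$ with $\theta^jr_0\ge\theta L$. For $1\le r\le r_0$, one of these radii, say $r'$, lies in $[r,Lr/\theta]$. Therefore
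\[
\Phi(r)\le c\,(r'/r)^{5/2}\Phi(r')\le c_K(r/R)^\alpha.
\]
Finally, $|H_{(r')}-H_{(r)}|\le c\,\Phi(r)$ whenever $r/2\le r'\le r$. Summing a geometric series, we obtain the bound for $H_{(r)}-H_{(1)}$.

\smallskip
\emph{4) Proof of \eqref{est:sup}.} By \eqref{est:holder} we can fix $\theta_1=\theta_1(K)\in(0,\frac14]$ such that $|H_{(\theta_1R)}-H_{(1)}|\le1$ if $\theta_1R\ge1$. It remains to show that
\begin{equation}\label{est:mean}
|H_{(\theta_1R)}|\le c_0\Big(\fint_{Q_R}|H|^2\Big)^{1/2}+1\qquad\text{for }R\ge R_0(K).
\end{equation}
Suppose that this fails along a sequence with $R_n\to\infty$. We take $r_n=R_n$, $\lambda_n=1$ and $\xi_n=\beta_n=0$. We may assume that $(\fint_{Q_{R_n}}|H_n|^2)^{1/2}\to m_*$. The limit coefficients are those of the chart, composed with a translation and a dilation by the factor $\lim R_n/\kappa_n\in[0,1]$. They satisfy the hypotheses of Lemma~\ref{lem:linear} or of Lemma~\ref{lem:iso}\,a), with bounds independent of $K$. The limit $h$ is bounded, and these lemmas yield
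\[
\|h\|_{L^\infty(Z_{3/8})}\le c\|h\|_{L^2(Z_{3/4})}\le c_0m_*.
\]
This defines $c_0$, which does not depend on $K$ or $\theta_1$. But the failure of \eqref{est:mean} implies $|\fint_{Z_{\theta_1}}h|\ge c_0m_*+1$, a contradiction.
\end{proof}

\begin{rem}\label{rem:general}
Assumption \eqref{ass:structure} enters our proofs only in step~2) and in \eqref{est:mean}. If $\|U_0\|_{L^\infty}\le\delta$, Lemma~\ref{lem:mean} gives $\Phi(\theta'R)+|H_{(\theta'R)}|\le c_M(\theta')^{-5/2}\delta$ for all $\theta'\in(0,1]$. Taking $\theta'=\epsilon_0^2/4$ and $\theta'=\theta_1$, we obtain both statements directly for small $\delta=\delta(K,M)$. Hence Theorems~\ref{thm:main} and \ref{thm:eddy} hold for all laws satisfying \eqref{ass:coeff}, if the condition $\|U_0\|_{L^\infty}\le\delta$ is added to \eqref{ass:data}.
\end{rem}

\section{Uniformly local energy bounds of higher order}\label{sec:top}

It remains to bound the third derivatives. Tangential derivatives are treated by an energy estimate, which only dissipates the electric field. We then recover dissipation for the magnetic field, and afterwards remove the normal derivatives one at a time, as in \cite{LPS,Sp}. Since all terms of order at most two may stay on the right-hand side, no global argument is needed and the constants do not depend on the size of $\Omega_\kappa$.

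\begin{proof}[Proof of Proposition~\ref{prop:top}]
Let $x_0\in\Omega_\kappa$, $\gamma\in(0,1]$ and $\rho(x)=\exp(-\gamma(1+|x-x_0|^2)^{1/2})$, so that $|\nabla\rho|\le\gamma\rho$. In this proof $C$ and the constants in $O(\cdot)$ may depend on $K$. They never depend on $x_0$, and they do not depend on $\gamma$ or $\delta_1$ until these are fixed in step~4). We write $\|\cdot\|$ for the spatial $L^2$-norm and set
\[
l=|U|+|\partial U|+|\partial^2U|+|\partial^2U|^2,\qquad I=\|\rho\,\partial^3U\|^2,\qquad Y=\|\rho\,l\|^2.
\]
Since $|\partial_tU|\le C(|\nabla U|+|E|)$ and $\kappa\ge1/\delta_1$, Lemma~\ref{lem:layer}\,a) yields
\begin{equation}\label{est:small}
a(\tau):=\gamma+\kappa^{-1}+\|\partial U(\tau)\|_{L^\infty}\le\gamma+C(\delta_1+\e^{-\tau/C}).
\end{equation}
For all times $s\le t$ in the interval on which \eqref{est:barrier} holds, we will show
\begin{equation}\label{est:goal}
I(t)+\int_s^tI\le C\cR,\qquad\text{where }\ \cR=I(s)+Y(s)+Y(t)+\int_s^t(aI+Y).
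\end{equation}
We take smooth functions $\chi$, supported in the charts of $\Omega$, whose squares add up to $1$ on $\ol\Omega$. In one chart we put $\psi=\rho\,\chi(\cdot/\kappa)$, so that $|\nabla\psi|\le Ca\rho$. For multi-indices $\alpha\in\NN_0^4$, with $\partial_0=\partial_t$, we define
\[
X_j=\sum_{|\alpha|=3,\ \alpha_3=j}|\partial^\alpha U|,\qquad I_j=\|\psi X_j\|^2\le C(I+Y).
\]
The transformation of the fields changes third derivatives only by a bounded invertible matrix and by terms $O(l)$. So \eqref{est:goal} follows once we prove
\begin{equation}\label{est:Ij}
I_j(t)+\int_s^tI_j\le C\cR\qquad\text{for }j\in\{0,1,2,3\}.
\end{equation}
Recall that $|U|+|\partial U|\le C$ and that $\cD$ and $\cB$ vanish at $\xi=0$. For $|\alpha|=3$ the chain rule thus gives $\partial^\alpha D=\ep\,\partial^\alpha E+O(l)$ and $\partial^\alpha B=\mu\,\partial^\alpha H+O(l)$. For $|\beta|=2$, we infer from \eqref{eq:scaled} that
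\begin{equation}\label{eq:beta}
\begin{gathered}
\curl\partial^\beta H=\ep\,\partial_t\partial^\beta E+O(l),\qquad\curl\partial^\beta E=-\mu\,\partial_t\partial^\beta H+O(l),\\
\sum\nolimits_{i,k}\mu_{ik}\,\partial_i\partial^\beta H_k=O(l).
\end{gathered}
\end{equation}

\smallskip
\emph{1) Tangential energy estimate.} Let $|\alpha|=3$ and $\alpha_3=0$. Applying $\partial^\alpha$ to $\ep\,\partial_tE=\curl H-\sigma E$ and $\mu\,\partial_tH=-\curl E$, we get
\begin{equation}\label{eq:alpha}
\ep\,\partial_t\partial^\alpha E=\curl\partial^\alpha H-\sigma\partial^\alpha E+f_\alpha,\qquad\mu\,\partial_t\partial^\alpha H=-\curl\partial^\alpha E+g_\alpha.
\end{equation}
In the commutators, each third derivative of $U$ is multiplied by a first derivative of $U$ or by $\kappa^{-1}$. Hence $|f_\alpha|+|g_\alpha|\le C(a|\partial^3U|+l)$. We also have $|\partial_t\ep|+|\partial_t\mu|\le Ca$, and $\partial^\alpha E$ has zero tangential trace in the weak sense. We multiply \eqref{eq:alpha} by $\psi^2\partial^\alpha U$ and integrate. In the class \eqref{eq:class} this is justified by mollifying in $(t,y_1,y_2)$ and using Friedrichs' lemma, cf.\ Lemma~3.2 of \cite{LPS}. With $J=\sum_{|\alpha|=3,\,\alpha_3=0}\|\psi\,\partial^\alpha E\|^2$, we obtain for each $\theta>0$
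\begin{equation}\label{est:tang}
I_0(t)+\int_s^tJ\le\theta\int_s^tI_0+C_\theta\cR.
\end{equation}

\smallskip
\emph{2) Dissipation of the magnetic field.} Let $|\beta|=2$ and $\beta_3=0$. The field $u=\mu^{-1}\partial^\beta B$ satisfies $\Div(\mu u)=0$, and $(\mu u)_3=0$ on the boundary. By the chain rule, $|u|+|\nabla(u-\partial^\beta H)|\le Cl$. The matrix $\mu$, evaluated along $H(\tau)$, is bounded in $C^1$. We apply \eqref{est:divcurl} with $k=0$ to $\psi u$ on unit balls with bounded overlap, and sum the squares. Together with \eqref{eq:beta}, this gives
\begin{equation}\label{est:Hspace}
\|\psi\nabla\partial^\beta H\|^2\le C\big(\|\psi\curl\partial^\beta H\|^2+Y\big)\le C(J+Y).
\end{equation}
The only tangential derivative of $H$ not covered by \eqref{est:Hspace} is $\partial_t^3H$. Let $v=\psi^2\partial_t^2E$. By \eqref{eq:beta},
\[
\psi^2\mu\,\partial_t^3H=-\curl v+O(\psi\rho\,l).
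\]
The field $v$ belongs to $C^1L^2\cap C\cH^1$ and has zero tangential trace. We can thus use it as a test function in the first equation of \eqref{eq:alpha} with $\partial^\alpha=\partial_t^3$, and we find
\[
\int_s^t\!\!\int\partial_t^3H\cdot\curl v=\Big[\int\ep\,\partial_t^3E\cdot v\Big]_s^t-\int_s^t\!\!\int\partial_t^3E\cdot\partial_t(\ep v)+\int_s^t\!\!\int(\sigma\partial_t^3E-f_\alpha)\cdot v.
\]
The right-hand side is bounded in modulus by $C(I_0(t)+\int_s^tJ+\cR)$. By Young's inequality, the same bound holds for $\int_s^t\|\psi\,\partial_t^3H\|^2$. Adding \eqref{est:Hspace}, we conclude that
\[
\int_s^tI_0\le C\Big(I_0(t)+\int_s^tJ+\cR\Big).
\]
For small $\theta$, this inequality and \eqref{est:tang} prove \eqref{est:Ij} for $j=0$.

\smallskip
\emph{3) Normal derivatives.} Assume \eqref{est:Ij} for some $j\le2$, and let $|\beta|=2$ with $\beta_3=j$. The first two components of the curl equations in \eqref{eq:beta} bound $\partial_3\partial^\beta(E_1,E_2,H_1,H_2)$ by $C(X_j+l)$. The last equation in \eqref{eq:beta} then gives the same bound for $\partial_3\partial^\beta H_3$, since $\mu_{33}\ge\eta$. For the remaining component we use the differentiated charge density $q=\partial^\beta\Div D$. The bounds just obtained show that
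\[
q=\ep_{33}\,\partial_3\partial^\beta E_3+O(X_j+l),\qquad\partial^\beta\Div(\sigma E)=\sigma_{33}\,\partial_3\partial^\beta E_3+O(X_j+l).
\]
Because $\partial_t\Div D=-\Div(\sigma E)$, the function $q$ belongs to $C^1L^2$ and satisfies
\[
\partial_tq+\frac{\sigma_{33}}{\ep_{33}}\,q=O(X_j+l),\qquad\text{where }\ \frac{\sigma_{33}}{\ep_{33}}\ge\frac1C.
\]
Multiplication by $\psi^2q$ leads to
\[
\|\psi q(t)\|^2+\int_s^t\|\psi q\|^2\le C\|\psi q(s)\|^2+C\int_s^t(I_j+Y)\le C\cR.
\]
Hence \eqref{est:Ij} holds for $j+1$, and \eqref{est:goal} is proved.

\smallskip
\emph{4) Conclusion.} By \eqref{est:small}, we can fix $\gamma$ and $\delta_1$, depending only on $K$, such that the constant in \eqref{est:goal} times $a(\tau)$ is at most $\frac12+C\e^{-\tau/C}$. The first part is absorbed on the left. The second is integrable in time and is removed by Gronwall's inequality. We arrive at
\begin{equation}\label{est:final}
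I(t)+\int_s^tI\le C_1\Big(I(s)+(1+t-s)\max_{[s,t]}Y\Big).
\end{equation}
Let $T_1=2C_1^2$ and $t\ge T_1$. There is a time $s\in[t-T_1,t]$ with $I(s)\le T_1^{-1}\int_{t-T_1}^tI$. Applying \eqref{est:final} on $[s,t]$ and on $[t-T_1,t]$, we get
\[
I(t)\le\tfrac12I(t-T_1)+C\max_{[t-T_1,t]}Y.
\]
Iteration, together with \eqref{est:final} for times less than $T_1$, yields
\[
I(t)\le C\e^{-t/C}I(0)+C\max_{0\le\tau\le t}\e^{-(t-\tau)/C}Y(\tau).
\]
Finally, we replace time derivatives by means of \eqref{eq:scaled}. Since $|U|+|\partial U|\le C$, this gives $|\partial^kU|\le C\sum_{i\le k}|\nabla^iU|$ for $k\le3$. The weight $\rho^2$ is summable over unit cubes, and $\|U\|_{2,4}\le C$. Therefore $I(0)\le C\|U_0\|_{3,2}^2$ and $Y\le C\|U\|_{2,4}^2$. Since $\rho\ge\e^{-2}$ on $\ball(x_0,1)$, the assertion follows by taking the supremum over $x_0$.
\end{proof}

\end{document}
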